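\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[When is entropy a dimension?]{When is entropy a dimension? Bowen and packing entropies for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowen entropy and packing entropy are modelled on Hausdorff dimension and packing dimension. We ask when they are these dimensions, for one metric and all subsets at once. For every finite entropy action of a countable infinite amenable group and every increasing F{\o}lner sequence, we show that packing entropy is the packing dimension of a Borel metric if and only if every Borel probability measure has zero local tail entropy. Bowen entropy is then a Hausdorff dimension as well.

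We also determine which finite entropy systems satisfy the analogue of Tricot's formula, which answers a question of Dou, Zheng and Zhou. For minimal systems and for systems with almost specification, both criteria reduce to asymptotic entropy expansiveness, and the optimal error is the tail entropy. In particular, the two entropies are dimensions for every $C^\infty$ map, while for each finite $r$ there is a $C^r$ interval map for which neither of them is.
\end{abstract}

\maketitle

\section{Introduction}

Bowen \cite{B2} defined the entropy of an arbitrary subset of a dynamical system by imitating the construction of Hausdorff dimension. Feng and Huang \cite{FH} did the same with packing dimension. The two notions were carried over to amenable group actions by Zheng and Chen \cite{ZC} and by Dou, Zheng and Zhou \cite{DZZ}. Much of their theory has been obtained by adapting, one at a time, theorems of geometric measure theory.

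For symbolic systems the analogy is an identity: in a suitable metric, entropy equals dimension (see \cite{Fu,Si} and \cite[Proposition 5.4]{DZZ}). Related results hold for expansive homeomorphisms \cite{Fa,CKX}. In general, however, the definitions differ in one respect. Entropy involves two limits, one in time and one in the radius of the Bowen balls, whereas dimension involves only one. In this paper we determine when this difference matters. We know of no earlier result showing that it can rule out every metric.

\subsection{Dimensional entropies and local tail entropy}\

Throughout, $G$ is a countable infinite discrete amenable group acting continuously on a compact metric space $(X,d)$. We fix a F{\o}lner sequence
$$F_1\subsetneq F_2\subsetneq\cdots,\qquad |gF_n\triangle F_n|=o(|F_n|)\ \text{ for all }g\in G.$$
It need not be tempered. Put $\ell_n=|F_n|$, so that $\ell_n\ge n$. For $F\subset G$ let $d_F(x,y)=\sup_{g\in F}d(gx,gy)$. We write $d_n=d_{F_n}$, and $B_n(x,\e)$ is the closed $d_n$-ball. The Bowen, packing and upper capacity entropies along $\{F_n\}$ are denoted by $h^B$, $h^P$ and $h^{UC}$. The tail entropy of Misiurewicz \cite{Mi} is denoted by $h^*(X)$, and the system is {\it asymptotically $h$-expansive} if $h^*(X)=0$. These notions are recalled in Section 2.

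Let $M(X)$ be the set of all Borel probability measures on $X$, invariant or not.

\begin{definition}
The {\it local tail entropy} of $\mu\in M(X)$ at a point $x$ of its support is
$$\tau_\mu(x)=\lim_{\e\to0}\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{\ell_n}\log\frac{\mu(B_n(x,\e))}{\mu(B_n(x,\delta))}.$$
We put $\tau(X)=\sup_{\mu\in M(X)}\int\tau_\mu\,d\mu$.
\end{definition}

We will see that $\tau(X)\le h^*(X)$. By a {\it Borel metric} on $X$ we mean a separable metric whose open sets are Borel subsets of $X$. One cannot ask for compatible metrics in general, since their Hausdorff dimension is at least the topological dimension.

\begin{theorem}\label{main}\
\begin{enumerate}
\item There are Borel ultrametrics $\rho_B,\rho_P$ on $X$ such that for every $Z\subset X$,
\begin{align*}
h^B(Z)&\le\dim_H(Z,\rho_B)\le h^B(Z)+\tau(X),\\
h^P(Z)&\le\dim_P(Z,\rho_P)\le h^P(Z)+\tau(X).
\end{align*}
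If $\ell_{n+1}/\ell_n\to1$, one can take $\rho_B=\rho_P$.
\item Suppose that $h_{top}(X,G)<\infty$. There is a Borel metric with $\dim_PZ=h^P(Z)$ for all compact $Z\subset X$ if and only if $\tau(X)=0$.
\end{enumerate}
\end{theorem}

Compactness always refers to $d$. The obstruction in (2) is carried by points with divergent averages. Call $x$ {\it generic} if the measures $\frac1{\ell_n}\sum_{g\in F_n}\delta_{gx}$ converge.

\begin{theorem}\label{generic}
If $h_{top}(X,G)<\infty$, the metrics in Theorem \ref{main}(1) can be chosen so that $\dim_H(Z,\rho_B)=h^B(Z)$ and $\dim_P(Z,\rho_P)=h^P(Z)$ for every set $Z$ of generic points.
\end{theorem}

\subsection{Tricot's formula for packing entropy}\

Tricot \cite{T} showed that packing dimension is obtained from upper box dimension by countable decomposition. The corresponding dynamical quantity is
$$h^M(Z)=\inf\Big\{\sup_ih^{UC}(Z_i):Z=\bigcup_{i=1}^\infty Z_i\Big\}.$$
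Dou, Zheng and Zhou proved that $h^P\le h^M$ and asked whether equality holds \cite[Remark 2.8]{DZZ}. The answer is governed by the tail entropy of subsets, through
$$h^*_\sigma(X)=\inf\Big\{\sup_ih^*(X_i):X=\bigcup_{i=1}^\infty X_i\Big\}.$$

\begin{theorem}\label{tricot}
Every $Z\subset X$ satisfies $h^M(Z)\le h^P(Z)+h^*_\sigma(X)$. Suppose that $h=h_{top}(X,G)<\infty$, $0<t<h^*_\sigma(X)$ and $v>th/(t+h)$. Then there is a compact set $Z$ with $h^P(Z)\le v$ and $h^M(Z)\ge t$.

Hence a system of finite entropy satisfies $h^P=h^M$ on all subsets if and only if $h^*_\sigma(X)=0$.
\end{theorem}

\subsection{Dimensional entropies for certain systems}\

One always has $\tau(X)\le h^*_\sigma(X)\le h^*(X)$. The last inequality can be strict, as for the one-point compactification of infinitely many disjoint copies of $\{0,1\}^G$. For two natural classes the three numbers agree and the errors above are optimal. The almost specification property \cite{Zh} is recalled in Section 7.

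\begin{theorem}\label{sharp}
Let $(X,G)$ be minimal or have the almost specification property. Its entropy may be infinite. Then $\tau(X)=h^*_\sigma(X)=h^*(X)$. Moreover, let $0<t<h^*(X)$, and let $\pi$ be any Borel map from $X$ to a separable metric space. With $Z$ ranging over the compact subsets of $X$, the following hold.
\begin{enumerate}
\item Some $Z$ has $h^P(Z)=0$ and $h^M(Z)\ge t$.
\item $\sup\{\dim_P\pi(Z):h^P(Z)=0\}\ge\inf\{\dim_P\pi(Z):h^P(Z)\ge t\}$.
\item Under almost specification,
$$\sup\{\dim_H\pi(Z):h^B(Z)=0\}\ge\inf\{\dim_H\pi(Z):h^B(Z)\ge t/2\}.$$
\end{enumerate}
\end{theorem}

So under almost specification, asymptotic $h$-expansiveness is equivalent to each of the following: Bowen entropy is a Hausdorff dimension; packing entropy is a packing dimension; Tricot's formula holds. For Bowen entropy we prove the converse only under almost specification. We do not know the exact criterion for other systems.

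\begin{corollary}\label{smooth}
Let $F_n=\{0,\dots,n-1\}$.
\begin{enumerate}
\item For every $C^\infty$ self-map of a compact manifold, Tricot's formula holds, and there is a Borel metric with $h^B=\dim_H$ and $h^P=\dim_P$ on all subsets.
\item For every finite $r$ there is a mixing $C^r$ interval map for which Tricot's formula fails, no Borel metric has $h^B=\dim_H$ on all compact sets, and no Borel metric has $h^P=\dim_P$ on all compact sets.
\end{enumerate}
\end{corollary}

{\it Organization of the paper}. Section 2 collects basic properties. Section 3 proves a variational principle for $\tau(X)$. The metrics are constructed in Section 4, and the obstruction to their existence is established in Section 5. Section 6 treats Tricot's formula, and Section 7 proves Theorem \ref{sharp} and Corollary \ref{smooth}. A lemma on stable sets is proved in Appendix A.

\section{Properties of dimensional entropies and tail entropy}

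Let $N_F(Z,\e)$ be the least number of sets of $d_F$-diameter at most $\e$ that cover $Z$, and put $N_n=N_{F_n}$. This number is submultiplicative in $F$, is unchanged by closing $Z$, and satisfies $N_{Fg}(Z,\e)=N_F(gZ,\e)$. We write $\diam_F$ and $\diam_n$ for the diameters. Put
$$h^{UC}(Z,\e)=\limsup_{n\to\infty}\frac1{\ell_n}\log N_n(Z,\e),\qquad h^{UC}(Z)=\sup_{\e>0}h^{UC}(Z,\e).$$
By \cite[Proposition 2.7]{DZZ} (compare \cite[Appendix A]{Di}),
\begin{equation}\label{hp}
h^P(Z)=\sup_{\e>0}\ \inf\Big\{\sup_ih^{UC}(Z_i,\e):Z\subset\bigcup_{i=1}^\infty Z_i\Big\}.
\end{equation}
Thus $h^P$ and $h^M$ differ in whether the cover may depend on $\e$. The Bowen entropy $h^B(Z)$ is the infimum of the $s>0$ with the following property: for all $\e,\eta>0$, the set $Z$ has a countable cover by sets $E_i$ with $\diam_{n_i}E_i\le\e$ and $\sum_ie^{-s\ell_{n_i}}<\eta$.

For $Y\subset X$ put
\begin{gather*}
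M_n(Y,\e,\delta)=\max\{N_n(E,\delta):E\subset Y,\ \diam_nE\le\e\},\\
h^*(Y,\e,\delta)=\limsup_{n\to\infty}\frac1{\ell_n}\log M_n(Y,\e,\delta),\qquad
h^*(Y)=\inf_{\e>0}\sup_{\delta>0}h^*(Y,\e,\delta).
\end{gather*}
For $Y=X$ this is the usual tail entropy. On a finite union, $h^*(\cdot,\e,\delta)$ is the maximum of its values on the pieces. Also
\begin{equation}\label{closure}
h^*(\overline Y,\e,\delta)\le h^*(Y,2\e,\delta),
\end{equation}
since a set $E\subset\overline Y$ lies in the closure of the set of points of $Y$ within $d_n$-distance $\e/2$ of $E$.

We use the radius-based packing dimension. In a separable metric space it is given by $\dim_PZ=\inf\{\sup_i\overline{\dim}_BZ_i:Z=\bigcup_iZ_i\}$.

\begin{lemma}\label{heavy}
Let $\nu$ be a Borel probability measure on a separable metric space.
\begin{enumerate}
\item The set $\{y:\nu(\overline B(y,r))\ge b\}$ is covered by at most $1/b$ closed sets of diameter at most $4r$.
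\item The set where the upper (lower) local dimension of $\nu$ is less than $s$ has packing (Hausdorff) dimension at most $s$.
\item A set of positive outer measure on which the upper (lower) local dimension is at least $s$ has packing (Hausdorff) dimension at least $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard. For (1), take a maximal subset with mutual distances greater than $2r$. Part (2) follows from (1) with $r=e^{-n}$ and $b=e^{-sn}$. The Hausdorff part of (3) is the mass distribution principle. For the packing part, let $\overline{\dim}_BW<s'<s$. The sets $\{y\in W:\nu(\overline B(y,e^{-n}))\le e^{-s'n}\}$ have summable outer measures, so the Borel--Cantelli lemma applies.
\end{proof}

We need two facts on amenable groups. The first is the tiling theorem of Downarowicz, Huczek and Zhang \cite{DHZ}: $G$ is a disjoint union of {\it tiles} $Sc$, where $S$ ranges over finitely many finite {\it shapes}, all as invariant as we wish.

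The second is the Ornstein--Weiss lemma \cite{OW,LW}. Let $a\ge0$ be a monotone, subadditive function on the finite subsets of $G$ with $a(Fg)=a(F)$. Then $a(F)/|F|$ tends to a limit $\alpha$ as $F$ becomes more and more invariant. Consequently, if $L_i\to\infty$, $|R_i|=O(L_i)$ and $|gR_i\triangle R_i|=o(L_i)$ for all $g$, then
\begin{equation}\label{ow}
a(R_i)=\alpha|R_i|+o(L_i).
\end{equation}
Indeed, every subsequence has a further subsequence along which either $|R_i|=o(L_i)$ or $\{R_i\}$ is F{\o}lner.

\begin{definition}
A {\it $(t,n,\e,\delta)$-cluster} is a set $C$ of $\lceil e^{t\ell_n}\rceil$ points with $\delta<d_n(x,y)<\e$ for all distinct $x,y\in C$. It is {\it $v$-quiet} if $N_m(C,\e)\le e^{v\ell_m}$ for all $m\ge1$.
\end{definition}

\begin{lemma}\label{cluster}
Let $t>0$.
\begin{enumerate}
\item If $h^*(Y,\e/2,2\delta)>t$, then $Y$ contains $(t,n,\e,\delta)$-clusters for infinitely many $n$.
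\item Every $(t,n,\e,\delta)$-cluster is $(t+1)$-quiet. If $h=h_{top}(X,G)<\infty$ and $v>th/(t+h)$, it is $v$-quiet once $n$ is large in terms of $t,v,\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
A maximal subset of $E$ with mutual $d_n$-distances greater than $\delta$ has at least $N_n(E,2\delta)$ points. This gives (1).

For $m\le n$ we have $N_m(C,\e)=1$. For $m>n$, the number $N_m(C,\e)$ is at most $|C|$ and at most $N_{F_m\setminus F_n}(X,\e)$. The first bound shows that $C$ is $(t+1)$-quiet. By \eqref{ow}, as $m>n\to\infty$,
$$\log N_m(C,\e)\le\min\{t\ell_n,\ h(\ell_m-\ell_n)\}+o(\ell_m)\le\frac{th}{t+h}\ell_m+o(\ell_m).\qedhere$$
\end{proof}

\section{A variational principle for local tail entropy}

A {\it catalogue} is a countable family $\Y$ of closed subsets of $X$ with $X\in\Y$. Put
$$\tau_\Y(x)=\inf_{\e>0}\ \sup_{\delta>0}\ \inf\{h^*(Y,\e,\delta):x\in Y\in\Y\}.$$

\begin{theorem}\label{vp}
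$\tau(X)=\min_\Y\sup_{x\in X}\tau_\Y(x)$.
\end{theorem}

Write $\tau'$ for the right-hand side. The minimum is attained by the union of a minimizing sequence of catalogues. By \eqref{closure}, the theorem gives $\tau(X)\le h^*_\sigma(X)$.

\subsection{Upper bound}\

We show that $\tau_\mu\le\tau_\Y$ almost everywhere, for all $\mu$ and $\Y$. Fix $Y\in\Y$ and rational numbers $\e,\delta>0$ and $s>h^*(Y,4\e,\delta)$. Let
$$D_n=\{x\in Y:\mu(B_n(x,\delta))\le e^{-s\ell_n}\mu(B_n(x,\e))\}.$$
Consider the points of $D_n$ with $e^{-i}\le\mu(B_n(x,\e))\le e^{1-i}$, where $i\in\N$. By Lemma \ref{heavy}(1) for $d_n$, they are covered by $e^iM_n(Y,4\e,\delta)$ sets of $d_n$-diameter at most $\delta$. Each such set that contains one of them has measure at most $e^{1-i-s\ell_n}$.

The points with $\mu(B_n(x,\e))<e^{-\ell_n}/N_n(X,\e)$ have total measure at most $e^{-\ell_n}$. The remaining points involve only $O(\ell_n)$ values of $i$. Hence
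$$\mu(D_n)\le e^{-\ell_n}+O(\ell_n)M_n(Y,4\e,\delta)e^{-s\ell_n},$$
which is summable. The Borel--Cantelli lemma gives the claim, and so $\tau(X)\le\tau'$.

\subsection{Lower bound}\

We prove more than is needed here, for use in Section 5.

A {\it $(t,v)$-rich family} consists of a non-empty complete metric space $K$, a continuous map $p:K\to X$ and locally constant functions $\delta_k:K\to(0,\infty)$, $k\in\N$, with the following property. If $O\subset K$ is a non-empty open set on which $\delta_k$ is constant, then $p(O)$ contains $v$-quiet $(t,n,1/k,\delta_k)$-clusters for infinitely many $n$.

\begin{lemma}\label{rich}
Let $0<t<\tau'$. There is a $(t,t+1)$-rich family. If $h=h_{top}(X,G)<\infty$, it is $(t,v)$-rich for every $v>th/(t+h)$.
\end{lemma}
\begin{proof}
Work in the Polish space $X\times\N^\N$. Say that $\Y$ {\it catches} $(x,q)$ if there are $k$ and $Y\in\Y$ with $x\in Y$ and $h^*(Y,\frac1{4k},\frac2{q_k})\le t$. Call a set {\it small} if a single catalogue catches all its points. Countable unions of small sets are small.

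The whole space is not small. Indeed, given $\Y$, take $x$ with $\tau_\Y(x)>t$. For each $k$ there is $q_k$ such that $h^*(Y,\frac1{4k},\frac2{q_k})>t$ whenever $x\in Y\in\Y$. Then $(x,q)$ is not caught.

Let $K$ be the complement of the union of all small open sets. That union is small by the Lindel\"of property. So $K$ is closed and non-empty, and no non-empty relatively open $O\subset K$ is small. Put $p(x,q)=x$ and $\delta_k=1/q_k$. If $q_k$ is constant on $O$, then $h^*(\overline{p(O)},\frac1{4k},2\delta_k)>t$, since otherwise $\{X,\overline{p(O)}\}$ would catch all of $O$. Now apply \eqref{closure} and Lemma \ref{cluster}.
\end{proof}

Let $\Omega=\prod_{j\in J}A_j$ be a countable product of non-empty finite sets, and let $\PP$ be the uniform product measure. For $I\subset J$ and $\omega\in\Omega$, let $\Omega_{I,\omega}$ be the set of points that agree with $\omega$ outside $I$. Let $\PP_{I,\omega}$ be its uniform product measure. Given a Borel map $\Phi:\Omega\to X$, write $\mu_{I,\omega}=\Phi_*\PP_{I,\omega}$.

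Fix a map $\kappa:\N\to\N$ whose fibers $J_k=\kappa^{-1}(k)$ are all infinite.

\begin{definition}
A {\it $(t,v)$-scheme} is a Borel map $\Phi:\prod_{j\in\N}A_j\to X$ such that the following hold for every $k$.
\begin{enumerate}
\item[(S-1)] If $Z$ is Borel and $\mu_{J_k,\omega}(Z)>0$ for some $\omega$, then $h^P(Z)\ge t$.
\item[(S-2)] If the coordinates in $J_1\cup\dots\cup J_k$ are constant on a set $\Lambda$, then $h^{UC}(\Phi(\Lambda),2/k)\le v$.
\end{enumerate}
\end{definition}

Together with Lemma \ref{rich}, the next proposition completes the proof of Theorem \ref{vp}.

\begin{proposition}\label{tree}
If there is a $(t,v)$-rich family, then there is a $(t,v)$-scheme, and $\tau(X)\ge t$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Construct a tree.

We grow a rooted tree, together with integers $1=m_0<n_1<m_1<n_2<\cdots$. The depth of a node $w$ is written $|w|$, and the root has depth $1$. At every stage each leaf $w$ carries a non-empty open set $O_w\subset K$ on which $\delta_{\kappa(|w|)}$ is constant.

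At stage $i$ take a leaf $w$ of least depth, and let $k=\kappa(|w|)$. Choose a $v$-quiet $(t,n_i,1/k,\delta_k)$-cluster $C_i\subset p(O_w)$ with $n_i>m_{i-1}$. Then choose $m_i>n_i$ with
\begin{equation}\label{lac}
|C_1|\cdots|C_i|\le e^{\ell_{m_i}/i}.
\end{equation}
Give $w$ one child for each $c\in C_i$. The child carries a neighborhood of a point of $O_w\cap p^{-1}(c)$. Take these neighborhoods so small that the union of their images has $d_{n_i}$-diameter at most $1/k$, and points in the images of different children are more than $\delta_k$ apart in $d_{n_i}$.

Finally shrink the sets of all leaves $u$, keeping the points just chosen. We require that $\diam O_u\le1/i$, that $\diam_{m_i}p(O_u)\le1/i$, that $\delta_{\kappa(|u|)}$ is constant on $O_u$, and that $\overline{O_u}$ lies in the set carried at the previous stage by $u$ or by its parent.

Every node is eventually split, and a node of depth $j$ is split at a stage $i\ge j$. Let $Q_j$ be the product of the numbers of children of the nodes of depth $j$, and let $A_j=\Z/Q_j\Z$. A point $\omega$ determines a branch: at a node of depth $j$ with $q$ children, go to the child numbered $\omega_j\bmod q$. The open sets along the branch shrink to a point $\Psi(\omega)$ lying in all of them. Put $\Phi=p\circ\Psi$.

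{\bf Step 2.} Verify (S-1).

Let $h^P(Z)<t$. By \eqref{hp}, for each rational $\delta>0$ the set $Z$ is covered by countably many closed sets $W$ with $h^{UC}(W,\delta)<t$. So it suffices to show that each event $\{\Phi\in W,\ \delta_k\circ\Psi\ge\delta\}$ is $\PP_{J_k,\omega}$-null.

Let $j\in J_k$, and condition on the node $w$ of depth $j$ on the branch. Suppose that $\delta_k\ge\delta$ on $O_w$ and that $w$ is split at stage $i$. The next node is a uniformly chosen child of $w$. At most $N_{n_i}(W,\delta)$ children have images that meet $W$. So the conditional probability is at most $N_{n_i}(W,\delta)e^{-t\ell_{n_i}}$, which tends to $0$ uniformly as $j\to\infty$.

{\bf Step 3.} Verify (S-2).

Let $m_{i-1}\le n\le m_i$, and let $w$ be the node split at stage $i$. The image of $\Phi$ is covered by the images of the leaves present after stage $i$. Each has $d_n$-diameter at most $1/i$. By \eqref{lac}, only $e^{o(\ell_n)}$ of these leaves are not children of $w$.

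If $\kappa(|w|)\le k$, the branches of $\Lambda$ use at most one child of $w$. Otherwise the images of the children lie within $d_n$-distance $1/i$ of $C_i$, and $N_n(C_i,1/k)\le e^{v\ell_n}$. In both cases $N_n(\Phi(\Lambda),2/k)\le e^{v\ell_n}+e^{o(\ell_n)}$ for large $n$.

{\bf Step 4.} Estimate $\tau_\mu$ for $\mu=\Phi_*\PP$.

Fix $k$ and $\eta>0$. Let $x=\Phi(\omega)$, and let the branch of $\omega$ pass through a node $w$ of large depth $j\in J_k$, split at stage $i$. Put $n=n_i$. The ball $B_n(x,1/k)$ contains the images of all branches through $w$. By \eqref{lac} its measure is at least $e^{-\ell_n/(i-1)}$.

The closed $\delta_k/3$-neighborhoods, in $d_n$, of the images of the children of $w$ are disjoint. So at most $e^{(t-\eta)\ell_n}$ of them have measure greater than $e^{-(t-\eta)\ell_n}$. Therefore $\mu(B_n(x,\delta_k/3))\le e^{-(t-\eta)\ell_n}$, except with conditional probability at most $e^{-\eta\ell_n}\le e^{-\eta j}$.

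The number $\delta_k=\delta_k(\Psi(\omega))$ does not depend on $j$. The Borel--Cantelli lemma now gives $\tau_\mu\ge t$ almost everywhere.
\end{proof}

\section{Metrics for dimensional entropies}

\subsection{Proof of Theorem \ref{main}(1)}\

By Theorem \ref{vp}, it suffices to prove the following.

\begin{proposition}\label{metric}
For every catalogue $\Y=\{Y_1,Y_2,\dots\}$, the statement of Theorem \ref{main}(1) holds with $\sup_{x\in Z}\tau_\Y(x)$ in place of $\tau(X)$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Construct partitions of small multiplicity.

We claim that there are integers $b_k\ge1$ and numbers $\gamma_k\downarrow0$ with the following property. For every $B\subset G$ with $1\le|B|\le b_k+1$ there is a finite Borel partition $\beta(B,k)$ of $X$ whose cells have $d_B$-diameter at most $2/k$, and such that a set of $d_B$-diameter at most $\gamma_k$ meets at most $e^{b_k/k}$ cells.

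We use the classical shifted grids. The distances to the $q$ points of a $\frac1{2k}$-net define a map $\psi:X\to\R^q$ with
$$\|\psi x-\psi y\|_\infty\le d(x,y)\le\|\psi x-\psi y\|_\infty+1/k.$$
Map $x$ to $(\psi(gx))_{g\in B}\in\R^D$, where $D=q|B|$. Consider the cubical grid of mesh $1/k$ and its $D+1$ diagonal shifts by multiples of $\frac1{k(D+1)}$. Each coordinate is closer than $\frac1{2k(D+1)}$ to a wall for at most one shift. So for some shift no coordinate is that close.

Label $x$ by the first such shift and by its cube in that grid. A set of $d_B$-diameter less than $\frac1{2k(D+1)}$ receives at most $D+1$ labels. It remains to take $b_k$ with $q(b_k+1)+1\le e^{b_k/k}$, and then $\gamma_k$ small.

{\bf Step 2.} Give each point a schedule.

Enumerate $\bigcup_nF_n$ so that $F_n=\{g_1,\dots,g_{\ell_n}\}$. A {\it schedule} cuts this sequence into consecutive blocks. First come some blocks of length $b_1$, said to have level $1$, then some of length $b_2$, of level $2$, and so on. It is described by the numbers $s_k$ of terms preceding level $k$. Here $s_1=0$, and $s_k-s_{k-1}$ is a positive multiple of $b_{k-1}$.

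For $x\in X$, let $i_k(x)$ be the least integer such that for each $m\le k$ there is $i\le i_k(x)$ with
$$x\in Y_i,\qquad h^*(Y_i,1/m,\gamma_k)\le\inf_{x\in Y\in\Y}h^*(Y,1/m,\gamma_k)+1/k.$$
For $k\ge2$, let $s_k(x)$ be the least permitted value with $s_k(x)\ge\max\{2^k,kb_k,i_k(x)\}$ and
\begin{equation}\label{slow}
M_n(Y_i,1/m,\gamma_k)\le\exp\big((h^*(Y_i,1/m,\gamma_k)+1/k)\ell_n\big)
\end{equation}
whenever $\ell_n\ge s_k(x)$, $i\le i_k(x)$ and $m\le k$. These are Borel functions of $x$.

The {\it $n$-pattern} of $x$ is the list of its blocks contained in $F_n$, with their levels. Since $s_k\ge2^k$, there are at most $(\ell_n+1)^{1+\log_2\ell_n}=e^{o(\ell_n)}$ patterns. Since $s_k\ge kb_k$, each pattern covers all but $o(\ell_n)$ elements of $F_n$, uniformly in $x$.

Put two points in the same cell of $\mathcal P_n$ if they have the same $n$-pattern and, for each block $B$ in it, of level $k$ say, they lie in the same cell of $\beta(B\cup\{g_1\},k)$. The $\mathcal P_n$ form a refining sequence of finite Borel partitions. They separate points, because $g_1$ is used at every level.

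{\bf Step 3.} Compare cells with Bowen balls.

Fix $k_0$, and let $Q$ be a set on which $s_{k_0}$ is constant. Countably many such sets cover $X$. We claim:
\begin{enumerate}
\item[(a)] Each cell $P\in\mathcal P_n$ that meets $Q$ has $N_n(P,2/k_0)\le e^{o(\ell_n)}$.
\item[(b)] Let $m\le k_0$, and suppose that $\sup_\delta\inf_{x\in Y\in\Y}h^*(Y,1/m,\delta)\le t$ for all $x\in Q$. Then each $E\subset Q$ with $\diam_nE\le1/m$ meets at most $\exp((t+3/k_0)\ell_n+o(\ell_n))$ cells of $\mathcal P_n$.
\end{enumerate}
The error terms are uniform in $P$ and $E$.

Statement (a) holds because blocks of level at least $k_0$ cover all but $o(\ell_n)$ elements of $F_n$.

For (b), we may assume that the points of $E$ have the same $n$-pattern. For large $n$ its highest level $k$ is at least $k_0$. Every $x\in E$ has $\ell_n\ge s_k(x)\ge i_k(x)$. By \eqref{slow}, $x$ lies in some $Y_i$ with $i\le\ell_n$ and $M_n(Y_i,1/m,\gamma_k)\le e^{(t+2/k)\ell_n}$. So $E$ splits into at most $\ell_ne^{(t+2/k)\ell_n}$ sets of $d_n$-diameter at most $\gamma_k$. By Step 1, each of them meets at most $\exp(s_{k_0}+\ell_n/k_0)$ cells.

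{\bf Step 4.} Define the metrics.

For $x\ne y$, let $n$ be the first index such that $\mathcal P_n$ separates them. With $\ell_0=0$, put
$$\rho_B(x,y)=e^{-\ell_{n-1}},\qquad\rho_P(x,y)=e^{-\ell_n}.$$
These are Borel ultrametrics. The $\rho_B$-Hausdorff dimension is computed by covers by cells, where a cell of $\mathcal P_n$ has weight $e^{-s\ell_n}$. The $\rho_P$-upper box dimension of a set $W$ is
$$\limsup_{n\to\infty}\frac1{\ell_n}\log\#\{P\in\mathcal P_n:P\cap W\ne\emptyset\}.$$

By (a), \eqref{hp} and the definition of $h^B$, the entropies are at most the corresponding dimensions. Conversely, let $t>\sup_Z\tau_\Y$. Then $Z$ is a countable union of sets $Q$ as in (b), and all their values of $k_0$ can be taken as large as we wish. On such a set, (b) bounds each dimension by the corresponding entropy plus $t+3/k_0$. Countable stability of the dimensions gives the upper bounds.

If $\ell_{n+1}/\ell_n\to1$, then $\log\rho_B/\log\rho_P\to1$ at small distances. The two metrics then give the same dimensions.
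\end{proof}

\subsection{Proof of Theorem \ref{generic}}\

The estimate below is in the spirit of Newhouse's local entropy \cite{Ne}. Take a countable family of closed convex subsets of $M(X)$ that contains a neighborhood base at every point. For $\mathcal O$ in this family and $N\in\N$, add to an optimal catalogue $\Y$ the closed set
$$Y(\mathcal O,N)=\Big\{y:\frac1{\ell_n}\sum_{g\in F_n}\delta_{gy}\in\mathcal O\text{ for all }n\ge N\Big\}.$$
By Proposition \ref{metric}, it suffices to show that $\tau_\Y(x)=0$ for generic $x$. Let $\mu$ be the limit measure of $x$, which is invariant, and let $\eta>0$. For a partition $\alpha$ write $\alpha_S=\bigvee_{g\in S}g^{-1}\alpha$.

Choose a finite partition $\alpha$ with $\mu$-null boundaries and $h_\mu(\alpha)>h_\mu(X,G)-\eta$. Let $V$ be the closed set of points within distance $\e$ of two different cells. Take $\e$ so small that $\mu(V)\log|\alpha|<\eta$.

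Given $\delta>0$, choose a finite refinement $\beta$ of $\alpha$ with $\mu$-null boundaries and mesh at most $\delta$. Choose a finite set $S$ with $H_\mu(\beta_S|\alpha_S)<\eta|S|$. There is a neighborhood $\mathcal O$ of $\mu$ in our family such that
$$\nu(V)\log|\alpha|<\eta\quad\text{and}\quad H_\nu(\beta_S|\alpha_S)<\eta|S|\qquad\text{for all }\nu\in\mathcal O.$$
Then $x\in Y=Y(\mathcal O,N)$ for some $N$.

Let $n\ge N$. A subset of $Y$ of $d_n$-diameter at most $\e$ meets at most $e^{\eta\ell_n}$ cells of $\alpha_{F_n}$. Inside one such cell, pick a point of $Y$ from each cell of $\beta_{F_n}$ that meets $Y$. Let $\sigma$ be the uniform measure on these $q$ points. By convexity, $\nu=\frac1{\ell_n}\sum_{g\in F_n}g\sigma$ belongs to $\mathcal O$.

The sets $Sg$ with $g\in F_n$ and $Sg\subset F_n$ cover all but $o(\ell_n)$ elements of $F_n$ exactly $|S|$ times. For these $g$ the partition $\alpha_{Sg}$ is $\sigma$-trivial. Shearer's inequality and the concavity of conditional entropy give
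\begin{align*}
\log q=H_\sigma(\beta_{F_n})&\le\frac1{|S|}\sum_{g\in F_n}H_{g\sigma}(\beta_S|\alpha_S)+o(\ell_n)\\
&\le\frac{\ell_n}{|S|}H_\nu(\beta_S|\alpha_S)+o(\ell_n)\le\eta\ell_n+o(\ell_n).
\end{align*}
Hence $h^*(Y,\e,\delta)\le2\eta$. Since $\e$ does not depend on $\delta$, we get $\tau_\Y(x)\le2\eta$.\qed

\section{An obstruction to dimension formulas}

The next lemma is the property of dimension that entropy can fail to have. It involves no dynamics.

\begin{lemma}\label{diag}
Let $\Omega=\prod_{j\in J}A_j$ be as in Section 3, and let $J_1,J_2,\dots$ be any disjoint infinite subsets of $J$. Let $\Phi:\Omega\to X$ and $\pi:X\to(M,\rho)$ be Borel maps, where $M$ is a separable metric space. Let $0<s'<s$.
\begin{enumerate}
\item Suppose that $\dim_P\pi(Z)>s$ whenever $Z$ is compact and $\mu_{J_k,\omega}(Z)>0$ for some $k$ and $\omega$. Then there are a set $I$ with every $I\cap J_k$ finite, a point $\omega$, and a compact $Z\subset\Phi(\Omega_{I,\omega})$ with $\dim_P\pi(Z)\ge s'$.
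\item Put $H_k=J\setminus(J_1\cup\dots\cup J_k)$. Suppose that $\dim_H\pi(Z)>s$ whenever $Z$ is compact and $\mu_{H_k,\omega}(Z)>0$ for some $k$ and $\omega$. Then there are elements $j_k\in J_k$, a point $\omega$, and a compact $Z\subset\Phi(\Omega_{I,\omega})$ with $\dim_H\pi(Z)\ge s'$, where $I=J\setminus\{j_1,j_2,\dots\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f=\pi\circ\Phi$, and consider the random variables
$$m_I(r)(\omega)=\PP_{I,\omega}\{\omega':\rho(f(\omega'),f(\omega))\le r\}.$$
On a fiber $\Omega_{I,\omega}$, they are the masses of balls for the measure $\pi_*\mu_{I,\omega}$.

{\bf Claim 1.} If $I\subset I'$, then $\PP\{m_I(4r)\le a,\ m_{I'}(r)\ge b\}\le a/b$.

Fix an $I'$-fiber. By Lemma \ref{heavy}(1), the event is covered there by at most $1/b$ sets $f^{-1}(E)$ with $\diam E\le4r$. The part of the event in one such set has measure at most $a$ in each $I$-fiber. Now apply Fubini's theorem.

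{\bf Claim 2.} For $r,\eta>0$ there is a finite $L\subset J$ such that
$$\PP\{m_I(r)>m_{I'}(2r)+\eta\}\le\eta\qquad\text{whenever }I\cap L=I'\cap L.$$

Since $M$ is separable, there is a map $f_0$ depending on a finite set $L$ of coordinates with $\PP\{\rho(f,f_0)>r/2\}\le\eta^2/2$. Let $\xi$ be an independent copy of $\omega$. Let $\omega^I$ agree with $\xi$ on $I$ and with $\omega$ elsewhere. Then $\omega^I$ and $\omega^{I'}$ have law $\PP$ and agree on $L$. So $\rho(f(\omega^I),f(\omega^{I'}))\le r$ except with probability at most $\eta^2$. Condition on $\omega$ and apply Markov's inequality.

\smallskip
Now fix $u\in(s',s)$ and put $r_n=e^{-n}$.

(1) For all $k$ and $\omega$, the upper local dimension of $\pi_*\mu_{J_k,\omega}$ is at least $s$ almost everywhere. Otherwise inner regularity and Lemma \ref{heavy}(2) would give a compact set that contradicts the hypothesis. So there is $N_k$ such that, with probability at least $1-2^{-k}$,
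$$m_{J_k}(8r_n)\le r_n^u\quad\text{for some }n\in[k,N_k].$$
By Claim 2 there is a finite $I_k\subset J_k$ such that, with probability at least $1-2^{1-k}$, we have $m_{I_k}(4r_n)\le2r_n^u$ for some $n\in[k,N_k]$.

Let $I=\bigcup_kI_k$. By Claim 1, $m_I(r_n)<r_n^{s'}$ for some $n\ge k$, except with probability at most $2^{1-k}+2\sum_{n\ge k}r_n^{u-s'}$. This tends to $0$. So almost surely the inequality holds for infinitely many $n$.

By Fubini's theorem, for some $\omega$ the upper local dimension of $\pi_*\mu_{I,\omega}$ is at least $s'$ almost everywhere. The analytic set $\Phi(\Omega_{I,\omega})$ has full $\mu_{I,\omega}$-measure. By Lemma \ref{heavy}(3), any compact subset of positive measure will do.

(2) In the same way, the hypothesis gives $N_1<N_2<\cdots$ such that, with probability at least $1-2^{-k}$,
$$m_{H_k}(8r_n)\le r_n^u\quad\text{for all }n\ge N_k.$$
Claim 2 gives finite sets $L_1\subset L_2\subset\cdots$ with the following property. If $I\cap L_k=I'\cap L_k$, then with probability at least $1-2^{-k}$,
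$$m_I(r_n)\le m_{I'}(2r_n)+r_n^{s'}\quad\text{for all }n\le N_{k+1}.$$

Choose $j_k\in J_k\setminus L_k$. Put $I=J\setminus\{j_1,j_2,\dots\}$ and $I_k=J\setminus\{j_1,\dots,j_k\}$. Then $H_k\subset I_k$ and $I\cap L_k=I_k\cap L_k$. Apply Claim 1 to $H_k\subset I_k$. We find that $m_I(r_n)\le2r_n^{s'}$ for all $n\in[N_k,N_{k+1})$, except with probability at most
$$2^{1-k}+\sum_{N_k\le n<N_{k+1}}r_n^{u-s'}.$$
This is summable in $k$. So almost surely $m_I(r_n)\le2r_n^{s'}$ for all large $n$. We conclude as in (1), using lower local dimensions.
\end{proof}

\begin{proposition}\label{obstruction}
If there is a $(t,v)$-scheme, then every Borel map $\pi$ from $X$ to a separable metric space satisfies
$$\sup\{\dim_P\pi(Z):h^P(Z)\le v\}\ge\inf\{\dim_P\pi(Z):h^P(Z)\ge t\},$$
where $Z$ ranges over compact sets.
\end{proposition}
\begin{proof}
Let $0<s'<s$ be smaller than the right-hand side. By (S-1), Lemma \ref{diag}(1) applies and gives $I$, $\omega$ and $Z$. For each $k$, the fiber $\Omega_{I,\omega}$ is a finite union of sets $\Lambda$ as in (S-2). Hence $h^P(Z)\le v$, while $\dim_P\pi(Z)\ge s'$.
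\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $\tau(X)=0$, apply part (1). Otherwise choose $0<t<\tau(X)$ and $th/(t+h)<v<t$, where $h=h_{top}(X,G)$. Lemma \ref{rich} and Proposition \ref{tree} give a $(t,v)$-scheme. If a Borel metric had $\dim_P=h^P$ on compact sets, Proposition \ref{obstruction} for the identity map would give $v\ge t$.
\end{proof}

\section{Packing entropy and upper capacity entropy}

This section proves Theorem \ref{tricot}.

\subsection{Upper bound}\

Let $X=\bigcup_iX_i$ with every $h^*(X_i)<t$. Choose $\e_i$ with $\sup_\delta h^*(X_i,\e_i,\delta)<t$. For $W\subset X_i$ we have $N_n(W,\delta)\le N_n(W,\e_i)M_n(X_i,\e_i,\delta)$. So $h^{UC}(W)\le h^{UC}(W,\e_i)+t$. By \eqref{hp}, $h^M(Z\cap X_i)\le h^P(Z)+t$ for every $i$. Hence $h^M(Z)\le h^P(Z)+t$.

\subsection{Lower bound}\

Ye and Zhang \cite{YZ} observed that separated sets accumulating at one point form a countable compact set of positive upper capacity entropy. We repeat this at every new point, with smaller and smaller radii.

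Fix $t$, $v$ and a non-empty compact $K\subset X$. Call $x\in K$ {\it $k$-rich} if, for some $\delta>0$, every neighborhood of $x$ in $K$ contains $v$-quiet $(t,n,1/k,\delta)$-clusters with arbitrarily large $n$.

\begin{proposition}\label{baire}
If the $k$-rich points are dense in $K$ for every $k$, then some compact $Z\subset K$ has $h^P(Z)\le v$ and $h^M(Z)\ge t$.
\end{proposition}
\begin{proof}
We grow a tree in which each node $u$ carries a $|u|$-rich point $x_u$, with constant $\delta_u$. Start with a root of depth $1$ and with $m_0=1$. At each stage we serve one existing node, in such an order that every node is served infinitely often.

Suppose that $u$ is served at stage $i$. Choose a $v$-quiet $(t,n_i,1/|u|,\delta_u)$-cluster $C_i\subset K\cap B_{m_{i-1}}(x_u,2^{-i})$ with $n_i>m_{i-1}$. Give $u$ one new child for each point of $C_i$. Choose $m_i>n_i$ so that the total number of nodes is now at most $e^{\ell_{m_i}/i}$. Move each point of $C_i$, by less than $2^{-i}$ in $d_{m_i}$, to a $(|u|+1)$-rich point. Do this so that the moved points still form a $(t,n_i,1/|u|,\delta_u)$-cluster, and assign them to the new children.

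A child created at stage $i$ is within $d_{m_{i-1}}$-distance $2^{1-i}$ of its parent. Hence, for $n\le m_i$, every node is within $d_n$-distance $2^{1-i}$ of its last ancestor present after stage $i$.

Let $Z_u$ be the closure of the set of points carried by $u$ and its descendants. Let $Z$ be this set for the root. The sets $Z_{u'}$ of the children $u'$ of $u$ converge to $x_u$. So $Z_u=\{x_u\}\cup\bigcup_{u'}Z_{u'}$. Thus, for each $k$, the set $Z$ is the union of a countable set and the countably many sets $Z_u$ with $|u|=k$.

Let $|u|=k$ and $m_{i-1}\le n\le m_i$, with $i$ large. Every point of $Z_u$ is within $d_n$-distance $2^{2-i}$ of one of the $e^{o(\ell_n)}$ nodes present before stage $i$, or of $C_i$. The set $C_i$ is needed only if the node served is $u$ or a descendant of $u$. In that case $N_n(C_i,1/k)\le e^{v\ell_n}$. Hence $h^{UC}(Z_u,2/k)\le v$, and \eqref{hp} gives $h^P(Z)\le v$.

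Every non-empty relatively open subset of $Z$ contains some $x_u$, and therefore infinitely many of the clusters formed by children of $u$. So it has $h^{UC}\ge t$. By Baire's theorem, in any countable cover of $Z$ the closure of some member contains such an open set. Hence $h^M(Z)\ge t$.
\end{proof}

Now let $t$ and $v$ be as in Theorem \ref{tricot}. Remove from $X$ every open set that is a countable union of sets with $h^*\le t$, and call the remainder $K$. By the Lindel\"of property, $K\ne\emptyset$, and every non-empty relatively open $U\subset K$ has $h^*(U)>t$.

Given $U$ and $k$, choose $\delta$ with $h^*(\overline U,\frac1{2k},2\delta)>t$. By compactness and the rule for finite unions, some $x\in\overline U$ has $h^*(V,\frac1{2k},2\delta)>t$ for all its neighborhoods $V$ in $K$. By Lemma \ref{cluster}, $x$ is $k$-rich. So the $k$-rich points are dense, and Proposition \ref{baire} applies. Since $th/(t+h)<t$, the last assertion of Theorem \ref{tricot} follows as well.\qed

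\section{Dimensional entropies for certain systems}

Throughout this section $0<t<h^*(X)$. Part (1) of the next lemma is a form of the description of tail entropy by stable sets. That description is due to Bowen \cite{B1} for maps and to Dou, Wang and Zhang \cite{DWZ} for amenable groups; see also \cite{HZ}.

\begin{lemma}\label{stable}
For every $\e>0$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item For every sufficiently invariant finite $F\subset G$ there is a finite set $C$ with $|C|\ge e^{t|F|}$, $\diam_GC\le\e$ and $d_F(x,y)>\delta$ for all distinct $x,y\in C$.
\item If the system is minimal and $U$ is a non-empty open set, then for $F=F_n$ with $n$ large one can take $C\subset U$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

\subsection{Minimal systems}\

Apply Lemma \ref{stable}(2) with $\e=\frac1{2k}$. It shows that $K=X$, with $p$ the identity and constant functions $\delta_k$, is a $(t,0)$-rich family. It also shows that every point is $k$-rich with $v=0$. Propositions \ref{tree}, \ref{obstruction} and \ref{baire} now give Theorem \ref{sharp} for minimal systems.

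\subsection{Systems with almost specification}\

The system has {\it almost specification} if there is a function $\theta:(0,1)\to(0,1)$, with $\theta(r)\to0$ as $r\to0$, such that the following holds. Let $x_1,\dots,x_q\in X$ and $r_1,\dots,r_q\in(0,1)$. Let $T_1,\dots,T_q\subset G$ be disjoint finite sets, where each $T_i$ is sufficiently invariant in terms of $r_i$ alone. Then some $y\in X$ satisfies
$$\#\{g\in T_i:d(gy,gx_i)>r_i\}\le\theta(r_i)|T_i|\qquad(1\le i\le q).$$
We then say that $y$ {\it $r_i$-traces} $x_i$ on $T_i$.

{\bf Step 1.} Choose tiles.

Let $3\delta_k$ be the constant of Lemma \ref{stable} for $\e=1/k$. We may assume that $\delta_k$ decreases. Put $r_j=1/(j+1)$. Take a tiling $\mathcal D_j$ of $G$ whose tiles are invariant enough for $r_j$-tracing, and for Lemma \ref{stable}(1) with $\e=1$ and with $\e=1/\kappa(j)$.

Put $F_{n_0}=\emptyset$. Choose $n_1<n_2<\cdots$ with $\ell_{n_j}\ge j\ell_{n_{j-1}}$ and with the following property. For $n\ge n_j$ and $\mathcal D\in\{\mathcal D_j,\mathcal D_{j+1}\}$, each tile of $\mathcal D$ has at most $\ell_n/j$ elements, and so does the union of the tiles of $\mathcal D$ that meet both $F_n$ and its complement.

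Let $\T_j$ be the set of tiles of $\mathcal D_j$ contained in $F_{n_j}\setminus F_{n_{j-1}}$. Let $\T(n)$ be the set of members of $\bigcup_j\T_j$ contained in $F_n$. For $n_{j-1}<n\le n_j$, the members of $\T(n)$ in $\T_{j-1}\cup\T_j$ cover all but $O(\ell_n/j)$ elements of $F_n$. For $n=n_j$, the members of $\T_j$ alone do so.

{\bf Step 2.} Trace separated sets on the tiles.

Suppose that each $T\in\T_j$ has been given a {\it level} $k\in\{1,\kappa(j)\}$. Let $C_T$ be the set given by Lemma \ref{stable}(1) for $F=T$ and $\e=1/k$. Put $\Omega=\prod_TC_T$.

Let $R\subset\Omega\times X$ consist of the pairs $(\omega,y)$ such that $y$ $r_j$-traces $\omega_T$ on $T$, for all $j$ and all $T\in\T_j$. The set $R$ is closed. It projects onto $\Omega$ by almost specification and compactness. So it contains the graph of a Borel map $\Phi:\Omega\to X$. For $\Lambda\subset\Omega$, let $R[\Lambda]$ be the set of points related to some element of $\Lambda$.

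For fixed $k$ and any $\mathcal S\subset\T(n)$ we have two estimates, with uniform error terms.
\begin{enumerate}
\item[(L)] Suppose that all tiles of $\mathcal S$ have level at most $k$, and that $\diam_nE\le\delta_k$. Then $\omega|_{\mathcal S}$ takes at most $e^{o(\ell_n)}$ values on the pairs $(\omega,y)\in R$ with $y\in E$.
\item[(U)] Suppose that each $T\in\mathcal S$ has level greater than $k$ or has $\omega_T$ constant on $\Lambda$. Then $\log N_n(R[\Lambda],2/k)\le O(|F_n\setminus\bigcup\mathcal S|)+o(\ell_n)$.
\end{enumerate}

To prove them, fix $r>0$. For $(\omega,y)\in R$, let $D$ be the set of elements $g\in T\in\T(n)$ with $d(gy,g\omega_T)>r$. Each $\T_j$ is finite, and $r_j,\theta(r_j)\to0$. So $|D|=o(\ell_n)$ uniformly, and there are $e^{o(\ell_n)}$ possible sets $D$.

For (L), take $r=\delta_k$ and a finite partition of $X$ of mesh at most $\delta_k$. Record $D$ and the cell of $g\omega_T$ for each $g\in D$, where $T$ is the tile containing $g$. Two pairs with the same record and with $y,y'\in E$ satisfy $d_T(\omega_T,\omega'_T)\le3\delta_k$ for $T\in\mathcal S$. Hence $\omega_T=\omega'_T$.

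For (U), take $r=\frac1{2k}$ and a finite partition of mesh at most $2/k$. Record $D$ and the cell of $gy$ for each $g\in D\cup(F_n\setminus\bigcup\mathcal S)$. Two pairs over $\Lambda$ with the same record satisfy $d_n(y,y')\le2/k$.

{\bf Step 3.} Prove (1) and (2) of Theorem \ref{sharp}.

Give every tile of $\T_j$ the level $\kappa(j)$, and put $A_j=\prod_{T\in\T_j}C_T$. Then $|A_j|\ge e^{(t-o(1))\ell_{n_j}}$.

Let $j\in J_k$. By (L), a set of $d_{n_j}$-diameter at most $\delta_k$ has $\mu_{J_k,\omega}$-measure at most $e^{-(t-o(1))\ell_{n_j}}$. So every $W$ with $h^{UC}(W,\delta_k)<t$ is null, and (S-1) follows from \eqref{hp}. Estimate (U) with $\mathcal S=\T(n)$ gives (S-2) with $v=0$. Thus $\Phi$ is a $(t,0)$-scheme, and Proposition \ref{obstruction} gives (2). Applying (2) to the metric $\rho_P$ of Theorem \ref{main}, we get $\tau(X)\ge t$.

For (1), fix $\omega^0\in\Omega$. Let $\Omega_0$ be the compact set of points that differ from $\omega^0$ in at most one coordinate of each $J_k$. Put $Z=R[\Omega_0]$, which is compact. For each $k$, the set $\Omega_0$ is a countable union of sets on which the coordinates in $J_1\cup\dots\cup J_k$ are constant. So $h^P(Z)=0$ by (U).

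Let $Z_1,Z_2,\dots$ be sets with $h^{UC}(Z_k)<t$. By (L), for large $j\in J_k$ the coordinate $\omega_j$ takes fewer than $|A_j|$ values on the pairs $(\omega,y)\in R$ with $y\in Z_k$. Choose such an index $j_k$ and a missing value $a_k$. Let $\omega$ equal $a_k$ at $j_k$ for every $k$, and equal $\omega^0$ elsewhere. Then $\Phi(\omega)\in Z\setminus\bigcup_kZ_k$. Hence $h^M(Z)\ge t$.

{\bf Step 4.} Prove (3) of Theorem \ref{sharp}.

List the tiles $T\in\T_j$ in the order of the first $n$ with $T\subset F_n$. Color each in turn red or blue, using the color that has the smaller total size so far. Then in every $\T_j\cap\T(n)$ the total sizes of the two colors differ by at most the size of one tile. Give the red tiles level $1$ and the blue tiles level $\kappa(j)$.

Group the coordinates of $\Omega$ by the index set $J=\N\times\{\mathrm{red},\mathrm{blue}\}$. We apply Lemma \ref{diag}(2) to the subsets $J_k\times\{\mathrm{red}\}$.

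Fix $k$. Let $\mathcal S\subset\T(n)$ consist of the blue tiles of the $\T_j$ with $\kappa(j)\le k$ and the red tiles of the other $\T_j$. These tiles have level at most $k$, their indices lie in $H_k$, and their total size is at least $(\frac12-o(1))\ell_n$. By (L),
$$\mu_{H_k,\omega}(E)\le e^{-(t/2-o(1))\ell_n}\qquad\text{whenever }\diam_nE\le\delta_k.$$
This holds along all $n$. So every set of positive $\mu_{H_k,\omega}$-measure has $h^B\ge t/2$.

Let $0<s'<s$ be smaller than the right-hand side of (3). Lemma \ref{diag}(2) gives indices $j_k\in J_k$ and a compact set $Z$ with $\dim_H\pi(Z)\ge s'$. Moreover $Z\subset R[\Lambda]$, where the red coordinates of every $\T_{j_k}$ are constant on $\Lambda$. The blue tiles of $\T_{j_k}$ have level $k$. So for fixed $k_0$, estimate (U) with $\mathcal S=\T_{j_k}$ gives
$$\log N_{n_{j_k}}(Z,2/k_0)=o(\ell_{n_{j_k}})\qquad(k\to\infty).$$
Hence $h^B(Z)=0$. This completes the proof of Theorem \ref{sharp}.\qed

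\smallskip
For example, the shift on $[0,1]^G$ has almost specification and infinite tail entropy. So the question of \cite{DZZ} has a negative answer for every $G$ and every increasing F{\o}lner sequence.

\subsection{Smooth maps}\

\begin{proof}[Proof of Corollary \ref{smooth}]
(1) A $C^\infty$ map has zero tail entropy, by Buzzi's theorem \cite{Bu1}. Formula \eqref{hp}, Proposition \ref{metric} and Section 6.1 use neither inverses nor the group law. So they apply to the iterates of a continuous map, with $g_1$ the identity. Take $\Y=\{X\}$.

(2) Ruette \cite{Ru} constructed mixing $C^r$ interval maps with no measure of maximal entropy. Mixing interval maps have specification, by a theorem of Blokh (see \cite{Bu2}). So the natural extension is a $\Z$-action with weak specification, and therefore with almost specification \cite{Zh}. It has no measure of maximal entropy, so its tail entropy is positive \cite{Mi}.

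Let $\pi$ be the projection to the interval. For every $\e>0$ there are $\e',C>0$ such that, for all $n$ and $Z$,
$$N_n(\pi(Z),\e)\le N_n(Z,\e'),\qquad N_n(Z,\e)\le C\,N_n(\pi(Z),\e').$$
Hence $\pi$ preserves $h^B$, $h^P$ and $h^M$ of every subset. Now apply Theorem \ref{sharp} to $\pi$, with any Borel metric on the interval.
\end{proof}

\appendix
\section{Proof of Lemma \ref{stable}}

Choose $\delta$ with $h^*(X,\e,4\delta)>t$, and put
$$a(F)=\log\max\{N_F(E,2\delta):\diam_GE\le\e\}.$$
This function satisfies the hypotheses of the Ornstein--Weiss lemma. Let $\alpha$ be its limit. We first show that $\alpha>t$.

For each finite $S$ there is a finite $W\supset S$ such that $\diam_WE\le\e$ implies $N_S(E,4\delta)\le e^{a(S)}$. Otherwise, take closed counterexamples $E_i$ for sets $W_i\uparrow G$, and pass to a Hausdorff limit $E$. Then $\diam_GE\le\e$. So $E$ is covered by $e^{a(S)}$ open sets of $d_S$-diameter at most $4\delta$. These sets cover $E_i$ for large $i$, which is a contradiction.

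Given $\eta>0$, tile $G$ by shapes $S$ with $a(S)\le(\alpha+\eta)|S|$, and take one $W$ for all the shapes. The tiles $Sc$ with $Wc\subset F_n$ cover all but $o(\ell_n)$ elements of $F_n$. If $\diam_nE\le\e$, each such tile has $N_{Sc}(E,4\delta)=N_S(cE,4\delta)\le e^{a(S)}$. By submultiplicativity, $h^*(X,\e,4\delta)\le\alpha+\eta$. Hence $\alpha>t$.

Part (1) follows by taking a maximal subset with mutual $d_F$-distances greater than $\delta$ in a set that realizes $a(F)$.

For (2), minimality gives a finite $L\subset G$ with $X=\bigcup_{g\in L}g^{-1}U$. Let $E$ realize $a(F_nL)$. For some $g\in L$, the set $E'=E\cap g^{-1}U$ satisfies $\log N_{F_nL}(E',2\delta)\ge a(F_nL)-\log|L|$. By submultiplicativity and \eqref{ow},
\begin{align*}
\log N_n(gE',2\delta)&=\log N_{F_ng}(E',2\delta)\\
&\ge a(F_nL)-a(F_nL\setminus F_ng)-\log|L|=\alpha\ell_n+o(\ell_n).
\end{align*}
We have $gE'\subset U$ and $\diam_G(gE')\le\e$. So for large $n$, a maximal subset of $gE'$ with mutual $d_n$-distances greater than $\delta$ has the required properties.\qed

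\end{document}
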